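\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mC}{{\mathcal C}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mZ}{{\mathcal Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{A sharp form of Vafa's theorem for finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\mC$ be a braided finite tensor category over $\CC$, of
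Frobenius-Perron dimension $D$. It need not be semisimple or
non-degenerate. Let $t$ be the Casimir automorphism of $\mC$, or a
ribbon twist if there is one, and let $N$ be the least positive integer
for which $t^N$ is unipotent. We establish the following two results, in
which divisibility refers to algebraic integers.

1. $N$ divides $D^2$.

2. $N$ divides $D\prod_{p\mid N}(1-e^{2\pi i/p})^2$, the product being
over primes. If $D$ is an integer, then $N$ divides $4D$.

All three bounds are attained. As a consequence, the quasi-exponent of
any finite dimensional complex Hopf algebra $H$ divides $8\dim(H)^2$.

Extending Vafa's theorem \cite{V}, Etingof \cite{E} showed that $N$ is
finite, and that the order of the twist of a semisimple modular category
divides the power $5/2$ of its global dimension. Statement 1 lowers this
exponent to the optimal one, and holds in the generality of the
finiteness theorem. In that generality, the determinant argument of
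\cite{E} gives a bound which involves the dimensions of the simple
objects, and these need not divide any power of $D$.

The other general bounds known to us assume semisimplicity. The order of
the twist of the Drinfeld center divides $\dim(H)^3$ for a semisimple
Hopf algebra $H$ \cite{EG1}, and $\dim(H)^4$ for a semisimple quasi-Hopf
algebra \cite{NS1}. For semisimple modular categories, $N$ and the global
dimension have the same prime divisors \cite{BNRW}. The closest work is
\cite{CPS}, which bounds the size of each prime power dividing $N$, and
proves that $N$ divides $4D$ for nilpotent modular fusion categories.

We study the distribution of the twists of simple objects, weighted by
Frobenius-Perron dimension. It turns out to have a Galois symmetry, and
its $p$-part is integral away from $p$. Being a probability measure, this
$p$-part must then have large denominators at $p$, and these divide $D$.
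Both properties come from modular data which we construct on the
Grothendieck ring of the Drinfeld center. The step that replaces
semisimplicity uses coverings of the torus and reduction modulo primes
(Proposition \ref{cover}).

Several ideas are taken from the semisimple theory. We derive Galois
symmetry (cf.\ \cite{DLN}) from generalized Frobenius-Schur indicators,
as in \cite{SZ,NS2}, and view these as curves on a torus, as in
\cite{FS}. Congruence (\ref{frob}) and its use for integrality are
modelled on the proof of Cauchy's theorem in \cite{KSZ}. The inequality
of arithmetic and geometric means is applied to Galois orbits in
\cite{CPS}.

\section{Graphs on the torus}

All tensor categories are finite, rigid, and over $\CC$; see \cite{EGNO}
for their basic theory. We write $d$ for the Frobenius-Perron dimension,
and $P(X)$ for the projective cover of a simple object $X$. The regular
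element $R=\sum_X d(X)P(X)$ satisfies $YR=d(Y)R$, and $D=d(R)$. A twist
for the braiding $\beta$ is an automorphism $\theta$ of the identity
functor with
$$
\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)\beta^2_{XY}.
$$
It is ribbon if $\theta_{X^*}=\theta_X^*$. (Our twists and Casimir
automorphisms are the inverses of those in \cite{E}.) The proof of
\cite[Theorem 4.1]{E} shows that any twist acts on simple objects by
roots of unity.

In Sections 2--4, $\mC$ is a ribbon category. Let $\mZ$ be its Drinfeld
center, which contains $\mC$ as a braided tensor subcategory. Let
$B=K_0(\mZ)\otimes\CC$. This commutative algebra will always be taken
with its basis of simple objects, and we identify an element of $B$ with
the operator of multiplication by it.

Let $\mH$ be the admissible skein space of the torus $\RR^2/\ZZ^2$
\cite{CGP}. It is spanned by graphs whose edges and vertices are labeled
by objects and morphisms of $\mC$, at least one edge being projective.
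The relations are those of the graphical calculus in a disk, with a
projective edge remaining outside the disk. One gets the same space by
requiring all edges to be projective \cite[Proposition 4.16]{RST}.
Similarly, graphs on the cylinder $[0,1]\times\RR/\ZZ$ are the morphisms
of the tube category, whose objects are the projective objects of $\mC$.
We use the following facts from \cite{MSWY}, which hold for any pivotal
finite tensor category.

(a) The category of finite dimensional modules over the tube category is
$\mZ$. An object $Y$ corresponds to the module $P\mapsto\Hom_\mC(P,Y)$,
on which graphs act through the half-braiding of $Y$. The Dehn twist of
the cylinder acts by a twist of $\mZ$ attached to the pivotal structure.
This twist extends that of $\mC$, and we denote it by $\theta$.

(b) (Excision.) Cutting along a vertical circle identifies $\mH$ with the
zeroth Hochschild homology of the tube category.

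Thus $\mH=A/[A,A]$, where $A$ is the finite dimensional algebra of
endomorphisms, in the tube category, of a projective generator of $\mC$.
Equivalently, $\mH^*$ is the space of traces $f(Q,a)$, where $Q\in\mZ$ is
projective and $a\in\End(Q)$. An object $Y\in\mZ$ defines the trace
$\Tr(a|_{\Hom(Q,Y)})$. This identifies $B$ with the annihilator in
$\mH^*$ of the image $J\subset\mH$ of the radical of $A$.

The group $SL_2(\ZZ)$ acts on the torus, and hence on $\mH$ and $\mH^*$.
Put
$$
T=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
S=T^{-1}UT^{-1}=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
$$
so that $S^{-1}US=T^{-1}$. We orient the vertical circle so that $T$ acts
on $\mH^*$ through $\theta$. Then $TY=\theta_YY$ for simple $Y\in\mZ$.
Let $M$ be the least common multiple of the orders of these $\theta_Y$.
The operators $T^M$ and $U^M$ are unipotent. In general $U$ does not
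preserve $B$.

Let $X\in\mZ$, and let $w\in\ZZ^2$ be primitive. Lay a simple closed
curve of class $w$, labeled by $X^*$, over a graph, using the
half-braiding of $X^*$ at the crossings. By naturality of the
half-braiding this defines an operator on $\mH$. Denote its transpose by
$W_w(X)$.

\begin{proposition}\label{curves}
1) $\gamma W_w(X)\gamma^{-1}=W_{\gamma w}(X)$ for $\gamma\in SL_2(\ZZ)$.

2) $(W_{1,0}(X)f)(Q,a)=f(Q\otimes X^*,a\otimes1)$. Each $W_w$ extends to
an algebra homomorphism $B\to\End(\mH^*)$, and $W_{1,0}(x)|_B=x$.

3) $W_{0,1}(x)$ acts on $B$ by a diagonal matrix $\Delta(x)$. Its entry
at $Y$ is $\chi_Y(x)$, where $\chi_Y$ is the character of $B$ obtained by
encircling $Y$ with a labeled loop.

4) For $n\ge1$ the operator $W_{n,1}(X)$ preserves $B$. The coefficient
of $Z$ in $W_{n,1}(X)Y$ is a sum of $[Y\otimes X^{\otimes n}:Z]$ numbers
$\xi$, each satisfying $\xi^n=\theta_Z/\theta_Y$.
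\end{proposition}

\begin{proof}
Part 1) holds by construction. Adding a horizontal strand is the
endofunctor $P\mapsto P\otimes X^*$ of the tube category. It pulls the
module $Y$ back to $Y\otimes X$, which gives the formula in 2). The
formula is multiplicative in $X$. It is also additive, since tensoring
with $Q$ splits exact sequences. By 1), the same holds for every $w$. A
vertical loop acts on the module $Y$ by the endomorphism of $Y$ obtained
by encircling it, and this is a scalar if $Y$ is simple. This gives 3).

For 4), arrange the curve to consist of $n$ horizontal strands, except in
a collar of the cut, where the strands make $1/n$ of a turn. The cut
graph acts on
$$
\Hom_\mC(P\otimes (X^{\otimes n})^*,Y)=\Hom_\mC(P,Y\otimes X^{\otimes n}).
$$
The strands lie above the original graph, so the collar commutes with the
tube category. Thus it acts by an automorphism $\rho$ of
$Y\otimes X^{\otimes n}\in\mZ$. Hence $W_{n,1}(X)Y=\sum_\xi\xi\,Y_\xi$,
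where $Y_\xi$ are the generalized eigenobjects of $\rho$. Finally,
$\rho^n$ is a full turn of the $n$ strands around $Y$, so
$\rho^n=\theta_{Y\otimes X^{\otimes n}}(\theta_Y^{-1}\otimes1)$.
\end{proof}

\begin{lemma}\label{proj}
The ideal $\Pi\subset B$ spanned by the projective objects is stable
under $SL_2(\ZZ)$, and $U^M=1$ on $\Pi$.
\end{lemma}

\begin{proof}
Let $P,Q\in\mZ$ be projective, with $Q$ indecomposable, and let
$a\in\End(Q)$ have eigenvalue $\alpha$. An $a$-stable composition series
of $Q$ splits after tensoring with $P^*$. So for $f\in\mH^*$,
$$
(W_{1,0}(P)f)(Q,a)=\sum_Y\alpha\,[Q:Y]\,f(Y\otimes P^*,1).
$$
Now $\alpha[Q:Y]$ is the value at $(Q,a)$ of the trace defined by the
injective hull of $Y$, which is projective. Hence
$\Pi=\sum_PW_{1,0}(P)\mH^*$, and this space is stable under $U$. It is
stable under $T$ because indecomposable projectives are eigenvectors of
$T$. Since $T^M=1$ on $\Pi$, the same is true of $U^M$.
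\end{proof}

\section{Modular data on the Grothendieck ring}

Write $U=U_{ss}U_{un}$ for the Jordan decomposition. For
$\sigma\in\Gal(\overline\QQ/\QQ)$, let
$\lambda=\lambda(\sigma)\in\widehat\ZZ^\times$ be such that
$\sigma(\xi)=\xi^\lambda$ for all roots of unity $\xi$. We apply $\sigma$
to vectors and matrices entrywise.

\begin{proposition}\label{cover}
The operator $U_{ss}$ preserves $B$, and acts on it as multiplication by
an element $u$ with $u^M=1$. The coordinates of $u$ are algebraic, and
$\sigma(u)=u^{1/\lambda}$.
\end{proposition}

\begin{proof}
We first choose an integral form of $\mH$. Direct sums of projective
objects and copies of $\one$ form a pivotal subcategory of $\mC$ with
finitely many indecomposable objects. It is described by finitely many
structure constants, so it is defined over a finitely generated ring
$\mO\subset\CC$. Call a graph with projective edges integral if its
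vertices are defined over $\mO$. The integral graphs in $A$ span a
subring $A_\mO$, which is finitely generated as an $\mO$-module. Indeed,
we may merge everything outside a horizontal strip into one vertex, and
decompose the product of the edges crossing the strip into indecomposable
objects.

After enlarging $\mO$, we may assume the following: $A_\mO$ and
$\mH_\mO=A_\mO/[A_\mO,A_\mO]$ are free $\mO$-forms of $A$ and $\mH$; the
module $\mH_\mO$ has a basis consisting of classes of idempotents of
$A_\mO$, dual to the simple objects of $\mZ$, and classes of nilpotent
elements of $A_\mO$, spanning $J$; and $U_{ss},U_{un}$ are defined over
$\mO$. Note that $\mH_\mO$ is the span of the integral graphs on the
torus.

Let $k$ be the residue field of a maximal ideal of $\mO$, of
characteristic $\ell>\max(M,\dim A)$. By Brauer's classical lemma,
$a\mapsto a^\ell$ induces an additive, Frobenius-semilinear map $F$ on
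$\mH_k=A_k/[A_k,A_k]$, and $F(\Tr a)=\Tr(a^\ell)$ for any matrix $a$ over
$A_k$. In our basis, $F$ kills the nilpotent classes and fixes the
idempotent ones. So $\ker F=J_k$, and on $\mH_k/J_k$ the map $F$ raises
the coordinates to the power $\ell$.

Consider the covering $\pi(x,y)=(\ell x,y)$ of the torus. If cutting an
integral graph $\Gamma$ gives $a$, then cutting $\pi^{-1}(\Gamma)$ gives
$a^\ell$. Therefore $F(\Gamma)=\pi^{-1}(\Gamma)$ in $\mH_k$. Since
$\pi U=U^\ell\pi$, we obtain
\begin{equation}\label{hecke}
FU^\ell=UF\quad\text{on }\mH_k.
\end{equation}
Thus $U^\ell$ preserves $J_k$. But $U^\ell=U_{ss}^\ell$ on $\mH_k$, and
$\ell$ is prime to $M$, so $U_{ss}$ preserves $J_k$. The maximal ideals
considered have zero intersection. Hence $U_{ss}$ preserves $J$, and its
annihilator $B$.

As $U_{ss}$ commutes with all $W_{1,0}(x)$, it acts on $B$ as
multiplication by $u=U_{ss}\one$. We have $u^M=1$, so $u$ is a
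combination of idempotents of $B$ with roots of unity as coefficients. In
particular it has algebraic coordinates.

Let $K$ be a Galois number field containing these coordinates and the
$M$-th roots of unity. We may assume that $\mO$ contains the integers of
$K$. From (\ref{hecke}) we get $FU_{ss}^{\ell^2}=U_{ss}^\ell F$. So
$\sigma(u)^{\lambda^2}\equiv u^\lambda$ modulo almost every prime of $K$
with Frobenius element $\sigma|_K$. There are infinitely many such primes
by Chebotarev's theorem, so the congruence is an equality.
\end{proof}

From now on $T$ denotes the restriction of $T$ to $B$. For an operator or
number $g$ of finite order, $g_p$ denotes its $p$-part. Put
$s=T^{-1}uT^{-1}\in GL(B)$.

\begin{theorem}\label{data}
1) $\Delta(u)=T^{-1}$.

2) $s\Delta(x)s^{-1}=x$ for every semisimple element $x\in B$. Also
$sTs^{-1}=u^{-1}$ and $sus^{-1}=T^{-1}$.

3) $T_p$ commutes with $u_q$ for distinct primes $p,q$.

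4) The coordinates of $u_p$ are integral over $\ZZ[1/p]$.
\end{theorem}

\begin{proof}
1) By Lemma \ref{proj}, $U=W_{1,0}(u)$ on $\Pi$. Conjugation by $S$ gives
$T^{-1}=\Delta(u)$ on $\Pi$. Both matrices are diagonal, and every simple
object occurs in a projective one, so they are equal.

We need two observations for the remaining parts. Let $X\in\mZ$ be
simple. First, $W_{n,1}(X)=U^nW_{0,1}(X)U^{-n}$. So for positive
$n\equiv n_0\pmod M$ we have
\begin{equation}\label{poly}
W_{n,1}(X)|_B=u^{n_0}\Delta(X)u^{-n_0}+nC_1+\dots+n^hC_h,
\end{equation}
where the $C_i$ depend only on $X$ and $n_0$. By Proposition
\ref{curves}(4) and interpolation, the $C_i$ are endomorphisms of $B$
with algebraic entries. Fix a number field $K$ containing the $M$-th
roots of unity, the eigenvalues of all $X$, and the entries of all
coefficients in (\ref{poly}).

Second, let $\mathfrak l$ be a prime of $\overline\QQ$ above $\ell$. Let
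$M',T',u'$ be the prime-to-$\ell$ parts of $M,T,u$, and let
$n\equiv1\pmod{M'}$ be a power of $\ell$. If $\xi^n=\omega$ and
$\omega^M=1$, then $\xi$ is congruent to the prime-to-$\ell$ part of
$\omega$. So Proposition \ref{curves}(4) gives
\begin{equation}\label{frob}
W_{n,1}(X)|_B\equiv T'X^nT'^{-1}\pmod{\mathfrak l}.
\end{equation}

2) Take $n=\ell$ to be a large prime which splits completely in $K$. Then
$\ell\equiv1\pmod M$, and $X^\ell$ is congruent to the semisimple part
$X_{ss}$ of $X$. By (\ref{poly}) and (\ref{frob}), $u\Delta(X)u^{-1}$ and
$TX_{ss}T^{-1}$ are congruent modulo infinitely many primes, hence equal.
As $B$ is commutative, the map $x\mapsto x_{ss}$ is linear, and the first
formula follows. For $x=u$ it gives $sTs^{-1}=u^{-1}$. This is equivalent
to $s=uT^{-1}u$, whence $su=T^{-1}s$.

3) Let $n$ be divisible by a sufficiently high power of $p$. Then there
is $\sigma$ fixing $K$ such that $\lambda$ has component $1+n$ at $p$,
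and $1$ at all other primes. If $\xi^n=\theta_Z/\theta_Y$, then
$\sigma(\xi)=\xi\cdot(\theta_Z/\theta_Y)_p$. So $\sigma$ multiplies the
$(Z,Y)$ entry of $W_{n,1}(X)$ by $(\theta_Z/\theta_Y)_p$. This entry lies
in $K$, so it vanishes unless $(\theta_Z/\theta_Y)_p=1$. Thus $T_p$
commutes with $W_{n,1}(X)|_B$.

It follows that $T_p$ commutes with the constant term of (\ref{poly})
whenever $n_0$ is divisible by the $p$-part of $M$. By 1), $T_p$
therefore commutes with $u_q^jTu_q^{-j}$ for all $j$. Conjugating by $s$
and exchanging $p$ and $q$, we see that $u_q$ commutes with
$T_p^juT_p^{-j}$. Consequently
$$
c=T_p^{-1}(u_q^{-1}T_pu_q)=(T_p^{-1}u_q^{-1}T_p)u_q
$$
commutes with both $T$ and $u$. So the order of $c$ divides the orders of
$T_p$ and of $u_q$, and $c=1$.

4) Let $\ell\ne p$. Define a linear map $\Psi:B\to B$ by
$$
\Psi(x)=G\Delta(x)G^{-1}\one,\qquad G=T'^{-1}u'.
$$
By 3), $T^{-1}u=(T_\ell^{-1}u_\ell)G$, and the first factor commutes with
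$u_p$. So 2) gives $\Psi(u_p)=u_p$.

Let $n\equiv1\pmod{M'}$ be a large power of the order of the residue
field of $K$ at $\mathfrak l$. Then $u^n=u'$, and (\ref{poly}),
(\ref{frob}) show that $\Psi(X)\equiv X^n\pmod{\mathfrak l}$. Hence
$\Psi(x)\equiv x^n$ for every $x$ whose coordinates are
$\mathfrak l$-integral elements of $K$.

Suppose that $u_p$ is not $\mathfrak l$-integral. Then there is
$\alpha\in K$ of positive valuation such that $x=\alpha u_p$ is integral
and nonzero modulo $\mathfrak l$. But $u_p$ has finite order, so
$x=\Psi(x)\equiv\alpha^nu_p^n\equiv0$ for large $n$. This is a
contradiction.
\end{proof}

\section{Distribution of twists}

Let $e=R/D\in B$, where $R$ is the regular element of $\mC$ (not of
$\mZ$). It is an idempotent, so $\Delta(e)$ has entries $0$ and $1$.
Define a probability measure $m$ on the roots of unity, and its Fourier
coefficients, by
$$
m(\zeta)=\frac1D\sum_{\theta_X=\zeta}d(X)d(P(X)),\qquad
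\widehat m(k)=\sum_\zeta m(\zeta)\zeta^k=d(T^ke).
$$
Here $X$ runs over the simple objects of $\mC$. Let $m_p$ be the image of
$m$ under $\zeta\mapsto\zeta_p$.

Let $\mC'$ be the centralizer of $\mC$ in $\mZ$, and let
$\mE=\mC\cap\mC'$ be the M\"uger center of $\mC$. By Deligne's theorem
\cite{De}, $\mE$ is the category of representations of a finite
supergroup $G$ on which a fixed central element of $G(\CC)$ acts by
parity. Its simple objects are the irreducible representations of
$G(\CC)$. As $\theta$ is ribbon, $\theta^2=1$ on $\mE$, so the
categorical dimension $\dim$ takes integer values on $\mE$. Let
$\delta\in K_0(\mE)\otimes\QQ$ be the idempotent on which the character
$\dim$ equals $1$ and all other characters vanish.

\begin{lemma}\label{cosets}
The space $e\Delta(\delta)B$ is spanned by the vectors $eY$, where
$Y\in\mC'$ is simple. For all $k$, the operator $eT^k$ acts on $eY$ by
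the scalar $\theta_Y^k\,\widehat m(k)$.
\end{lemma}

\begin{proof}
The space $\Delta(\delta)B$ is spanned by the simple $Z\in\mZ$ such that
$\chi_Z=\dim$ on $\mE$. We claim that these are exactly the simple
objects centralizing $\mE$. One inclusion is clear. For the other, recall
that the coend of $\mE$ is the algebra of functions on $G$. It acts on
$Z$ through $\beta^2$, and $Z$ centralizes $\mE$ if and only if the
augmentation ideal $I$ acts by zero. The internal character $\ch(x)$ of
$x\in K_0(\mE)\otimes\CC$ acts by $\chi_Z(x)$. On $G(\CC)$, the internal
characters of the simple objects are, up to sign, the irreducible
characters. So we can choose $x$ such that $\ch(x)$ restricts to the
delta function at the identity. If $\chi_Z=\dim$ on $\mE$, then $\ch(x)$
acts on $Z$ by $1$. The ideal $\ch(x)I$ is nilpotent, so $IZ$ is a proper
subobject of $Z$. Hence $IZ=0$, as claimed.

Since $\mZ$ is non-degenerate, every tensor subcategory of $\mZ$ is equal
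to its double centralizer \cite[Section 4]{Sh}. The subcategory generated
by $\mC$ and $\mC'$ has centralizer $\mE$, so it is the centralizer of
$\mE$. Thus $\Delta(\delta)B$ is spanned by the composition factors $Z$
of the objects $X\otimes Y$, with $X\in\mC$ and $Y\in\mC'$ simple.

The matrix of $e$ is idempotent and nonnegative. It has strictly positive
left and right fixed vectors, namely $d$ and the regular element of
$\mZ$. By the Frobenius-Perron theorem it is a direct sum of strictly
positive blocks of rank one. An object $Z$ as above occurs in $eY$, so
$eZ$ is proportional to $eY$. This proves the first assertion. The second
follows from $\theta_{X\otimes Y}=\theta_X\otimes\theta_Y$ and
$eX=d(X)e$.
\end{proof}

\begin{proposition}\label{measure}
1) The values of $m$ are cyclotomic numbers. For each $\sigma$ there is a
root of unity $c$ such that $\sigma(m(\zeta))=m(c\zeta^{\lambda^2})$ for
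all $\zeta$.

2) The values of $m_p$ are integral over $\ZZ[1/p]$.

3) For $k\ge1$, the number $|\widehat m(k)|^2$ is an eigenvalue of
$\Delta(e)W_{k,1}(e)$ on $B$. In particular, $D|\widehat m(k)|^2$ is an
algebraic integer.
\end{proposition}

\begin{proof}
1) By Proposition \ref{cover}, the entries of $s$ are cyclotomic. So are
those of $e=s\Delta(e)s^{-1}$, and hence, by Lemma \ref{cosets}, so are
the numbers $\widehat m(k)$ and $m(\zeta)$. Proposition \ref{cover} also
gives $\overline s=s^{-1}$. So the complex conjugate of
$s\Delta(\delta)s^{-1}=\delta$ is $s^{-1}\Delta(\delta)s=\delta$.
Therefore
$$
L:=s^{-1}e\Delta(\delta)B=\Delta(e)\delta B,\qquad
s^{-1}(eT^k)s=\Delta(e)u^{-k}.
$$
In particular, $L$ is defined over $\QQ$.

By Lemma \ref{cosets}, every common eigenvector in $L$ of the operators
$\Delta(e)u^{-k}$ has eigenvalues $c^{-k}\widehat m(k)$, for some root of
unity $c$. The vector $y=s^{-1}e$ has eigenvalues $\widehat m(k)$. Then
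$\sigma(y)\in L$, and
$$
\Delta(e)u^{-k}\sigma(y)=\sigma(\Delta(e)u^{-\lambda k}y)
=\sigma(\widehat m(\lambda k))\,\sigma(y).
$$
So there is $c$ with $\sigma(\widehat m(\lambda k))=c^{-k}\widehat m(k)$
for all $k$. This is the Fourier transform of the required identity.

2) The Fourier coefficients of $m_p$ are eigenvalues of the matrices
$\Delta(e)u_p^{-k}$. By Theorem \ref{data}(4) they are integral over
$\ZZ[1/p]$. Fourier inversion on a $p$-group only divides by a power of
$p$.

3) The ideal $\Pi$ is stable under $s$, and hence under $\Delta(\delta)$.
Let $Q$ be the projective cover of $\one$ in $\mZ$. Then
$e\Delta(\delta)Q$ is a nonzero vector in $\Pi$. By Lemma \ref{cosets},
the operator $eT^{-k}eT^k$ acts on it by $|\widehat m(k)|^2$. So this
number is an eigenvalue of $\Delta(e)u^k\Delta(e)u^{-k}$ on $\Pi$. On
$\Pi$ we have $U=u$, and hence $u^k\Delta(e)u^{-k}=W_{k,1}(e)$. Finally,
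the entries of $DW_{k,1}(e)=W_{k,1}(R)$ are algebraic integers by
Proposition \ref{curves}(4).
\end{proof}

\section{Denominators of a measure with Galois symmetry}

Fix a prime $p$ and a valuation $v$ of $\overline\QQ$ with $v(p)=1$.

\begin{proposition}\label{arith}
Let $a\ge1$, and let $\mu$ be a probability measure on $\ZZ/p^a$ whose
support contains $0$ and an invertible element. Assume that the values of
$\mu$ are cyclotomic and integral over $\ZZ[1/p]$, and that for each
$\sigma$ there is $c_\sigma$ with
$\sigma(\mu(x))=\mu(\lambda^2x+c_\sigma)$ for all $x$. Put
$\kappa=-\min_xv(\mu(x))$.

1) If $p\ge5$, then $\kappa\ge a-\frac2{p-1}$.

2) If $p=3$, then $\kappa>a-\frac12$.

3) If $p=2$, then $\kappa\ge\max(1,a-2)$. If moreover $a=3$ and
$\kappa<2$, then $\mu$ takes the value $\frac12$ at two points.
\end{proposition}

\begin{proof}
The Galois group permutes the values of $\mu$, so $\kappa$ does not
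depend on $v$.

Suppose that $\mu$ is invariant under a nonzero translation. If $a=1$,
then $\mu$ is uniform and $\kappa=1$. If $a>1$, then $p\mu$ is the
pullback of a measure on $\ZZ/p^{a-1}$ which satisfies the hypotheses,
with $\kappa-1$ in place of $\kappa$. All the assertions then follow by
induction. So we may assume that there is no such translation. Then
$c_\sigma$ is unique, and $\sigma x=\lambda^2x+c_\sigma$ is an action of
the abelian group $\Gal(\QQ^{ab}/\QQ)$, preserving the support.

We record two facts. If an orbit in the support has $n$ points and mass
$y$, then the product of the values of $\mu$ on it is a positive element
of $\ZZ[1/p]$, not exceeding $(y/n)^n$. Hence
\begin{equation}\label{amgm}
\kappa\ge\log_p(n/y).
\end{equation}
Next,
$\sigma^hx-x=(1+\lambda^2+\dots+\lambda^{2(h-1)})(\sigma x-x)$. If
$\lambda^2\equiv1\pmod p$, the first factor has valuation $v(h)$. (For
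$p=2$, use $\lambda^2\equiv1\pmod 8$.) In this case, therefore, the
length of the $\sigma$-cycle of $x$ is the order of $\sigma x-x$ in
$\ZZ/p^a$.

{\it Case 1: the support has several orbits.} Take $\sigma$ in the
inertia group at $p$, with the $p$-component of $\lambda$ equal to $1+p$
if $p$ is odd, and to $5$ if $p=2$. Then $j=v(\lambda^2-1)$ equals $1$ or
$3$, respectively. The values of $\sigma x-x$ at $0$ and at an invertible
element differ by a unit multiple of $p^j$. So some $x$ in the support
has a $\sigma$-cycle of length $p^r$, with $r\ge\max(0,a-j)$.

Let $F$ be the fixed field of the stabilizer of $x$. Then $\mu(x)\in F$,
and $\Tr_{F/\QQ}\mu(x)$ is the mass of the orbit of $x$. This lies
strictly between $0$ and $1$. So $\mu(x)$ is not in the inverse different
of $F$, and the failure must occur at a prime above $p$. Thus
$$
\kappa\ge\partial+1/\varepsilon,
$$
where $\partial$ is the valuation of the different of $F$, and
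$\varepsilon$ is its ramification index at $p$.

These two numbers depend only on the inertia group of $F$, viewed as a
quotient of $\ZZ_p^\times$. So we may compute them for the corresponding
subfield $F_0$ of the field of all $p$-power roots of unity, on which
$\sigma$ has order $p^r$. If $p$ is odd, the $p^{r+1}$-th cyclotomic
field is a tame extension of $F_0$. Tame extensions do not change
$\partial+1/\varepsilon$, so
$$
\kappa\ge r+1-\frac1{p-1}+\frac1{p^r(p-1)}>a-\frac1{p-1}.
$$
If $p=2$, then either $F_0$ is the $2^{r+2}$-th cyclotomic field and
$\partial=r+1$, or $F_0$ has index $2$ in that field, with
$\varepsilon=2^r$ and $\partial=r+1-2^{-r}$. In both cases
$\kappa\ge r+1\ge\max(1,a-2)$.

Suppose now that $p^a=8$ and $\kappa<2$. The action is by translations,
so all orbits have the same size $n$. One of those in the support has
mass at most $\frac12$, so (\ref{amgm}) gives $n=1$. Thus the values of
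$\mu$ are rational, and hence lie in $\frac12\ZZ$. This gives the last
assertion of 3).

{\it Case 2: the support is one orbit, and $p\le3$.} Some $\sigma$ takes
$0$ to an invertible element. As $\lambda^2\equiv1\pmod p$, the
$\sigma$-cycle of $0$ has length $p^a$. So $\kappa\ge a$ by (\ref{amgm}).

{\it Case 3: the support is one orbit, and $p\ge5$.} An element with
$\lambda^2\not\equiv1\pmod p$ has a unique fixed point in $\ZZ/p^a$. By
commutativity, this point is fixed by the whole group. Moving it to the
origin, we may assume that the action is $x\mapsto\lambda^2x$. The
support meets two classes modulo $p$, so it now consists of invertible
elements. Thus a nonzero value $\alpha$ of $\mu$ is a totally positive
element of $\QQ(\zeta)$, where $\zeta=e^{2\pi i/p^a}$. It has
$v(\alpha)=-\kappa$, and its trace from $\QQ(\zeta)$ to $\QQ$ is $2$.

The different of $\QQ(\zeta)$ has valuation $\partial=a-\frac1{p-1}$, and
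we may assume $\kappa\le\partial$. Then
$(y,y')=\Tr(\alpha y\overline{y'})$ is a positive definite integral form
on $\ZZ[\zeta]$. Its determinant is the norm of $\alpha$ times the
absolute value of the discriminant, so it is at least
$p^{p^{a-1}(p-1)(\partial-\kappa)}$.

Let $\eta=e^{2\pi i/p}$. The sublattice $\ZZ[\eta]$ is generated by the
vectors $\eta^j$ of norm $2$, so it is a root lattice of rank $p-1$. As
these vectors add up to zero, $(1,\eta^j)\ne0$ for some $j$ prime to $p$.
Multiplication by $\eta$ is an isometry, so the root lattice is
irreducible. By the classification of root lattices, its determinant is
at most $p$. The group $\ZZ[\zeta]$ is the direct sum of the isometric
sublattices $\zeta^j\ZZ[\eta]$, $0\le j<p^{a-1}$. By the Hadamard-Fischer
inequality, its determinant is at most $p^{p^{a-1}}$. Hence
$\partial-\kappa\le\frac1{p-1}$, which is 1).
\end{proof}

\section{Refinement of Vafa's theorem for finite tensor categories}

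Now let $\mC$ be any braided finite tensor category. Its Casimir
automorphism $z$ (see \cite[Section 4]{E}) satisfies
$$
z_{X\otimes Y}=(z_X\otimes z_Y)(\beta_{XY}^2)^2,\qquad z_{X^*}=z_X^*.
$$
Composing an evaluation or coevaluation morphism with $\beta^2$ has the
same effect as applying $z^{-1}$ to one of its two factors. If $\theta$
is a ribbon twist, then $z=\theta^2$.

\begin{theorem}\label{main}
Let $\mC$ be a braided finite tensor category over $\CC$, of
Frobenius-Perron dimension $D$. Let $t$ be the Casimir automorphism or a
ribbon twist of $\mC$, and let $N$ be the least positive integer such
that $t^N$ is unipotent. Then

1) $N$ divides $D^2$;

2) $N$ divides $D\prod_{p\mid N}(1-e^{2\pi i/p})^2$;

3) if $D$ is an integer, $N$ divides $4D$.
\end{theorem}

\begin{proof}
Let $\nu(\zeta)=D^{-1}\sum_{t_X=\zeta}d(X)d(P(X))$. We claim that $\nu$
has properties 1) and 2) of Proposition \ref{measure}, and that
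$D|\widehat\nu(k)|^2$ is an algebraic integer for $k\ge1$. For a ribbon
twist this has been proved.

For $t=z$ we use the ribbon extension $\widetilde\mC$ of $\mC$
(cf.\ \cite{RT}). Its objects are pairs $(X,\tau)$, where $\tau$ is an
automorphism of $X$ with $\tau^2=z_X$, and
$$
(X,\tau)\otimes(Y,\tau')=(X\otimes Y,(\tau\otimes\tau')\beta^2_{XY}),
\qquad (X,\tau)^*=(X^*,\tau^*).
$$
It has braiding $\beta$ and ribbon twist $\tau$. Since $z$ has a square
root among the automorphisms of the identity functor, $\widetilde\mC$ is
$\mC\oplus\mC$ as an abelian category. The two copies are exchanged by
the object $g=(\one,-1)$. So $\nu$ is the image under squaring of the
measure $m$ of $\widetilde\mC$, and it inherits properties 1) and 2).

The idempotent $e$ of $\widetilde\mC$ equals $\frac{1+g}2R_0/D$, where
$R_0$ is the part of the regular element lying in one of the copies. By
Proposition \ref{curves}(4), the matrix $W_{2k,1}(g)$ is diagonal, and
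its square is $1$. So $W_{2k,1}(\frac{1+g}2)$ has entries $0$ and $1$,
and the entries of $DW_{2k,1}(e)$ are algebraic integers. By Proposition
\ref{measure}(3), so is $D|\widehat m(2k)|^2=D|\widehat\nu(k)|^2$. The
claim is proved.

Let $p^a>1$ be the exact power of $p$ dividing $N$, and let $v$ be any
valuation with $v(p)=1$. Identify the $p^a$-th roots of unity with
$\ZZ/p^a$. Then $\mu=\nu_p$ satisfies the hypotheses of Proposition
\ref{arith}. The numbers $D\mu(x)$ are algebraic integers, so
$v(D)\ge\kappa$. Since $v(1-e^{2\pi i/p})=\frac1{p-1}$, this proves 2).
If $D$ is an integer, we get $v(D)\ge a$ for odd $p$, and $v(D)\ge a-2$
for $p=2$. This proves 3).

For 1) we need $v(D)\ge a/2$. This follows from Proposition \ref{arith},
unless $p^a=8$ and $\mu$ has mass $\frac12$ at $1$ and at a primitive
eighth root of unity $\zeta$. In that case choose a positive
$k\equiv1\pmod8$ divisible by the odd part of $N$. Then
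$$
|\widehat\nu(k)|^2=\frac{|1+\zeta|^2}4=\frac{2\pm\sqrt2}4
$$
has valuation $-3/2$. Since $D|\widehat\nu(k)|^2$ is an algebraic
integer, $v(D)\ge3/2$.
\end{proof}

The formulas for $\theta_{X\otimes Y}$ and $z_{X\otimes Y}$ now give a
bound for the braiding.

\begin{corollary}\label{braid}
There is a positive integer $n$ dividing $2D^2$ such that
$(\beta^2_{XY})^n$ is unipotent for all $X,Y\in\mC$. If $\mC$ is ribbon,
one can take $n$ dividing $D^2$.
\end{corollary}

We do not know whether the factor $2$ is needed for categories without a
ribbon structure.

For a fusion category, $D$ divides the global dimension
\cite[Proposition 8.22]{ENO}. So the order of the twist of any ribbon
fusion category, modular or not, divides the square of its global
dimension. In particular, Theorem \ref{main} implies
\cite[Theorem 5.1]{E}.

{\bf Remark.} The twist of an Ising category has order $16$, and $D=4$,
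so all three bounds of Theorem \ref{main} are attained. For a prime
$p\ge5$, the even part of the category of integrable
$\widehat{sl}_2$-modules of level $p-2$ has $N=p$ and
$D=p/(4\sin^2(\pi/p))$, so bound 2) is attained up to a unit. For $p=5$
each of $\theta$, $z$ and $\beta^2$ has order $5$, and $D^2/5$ is a unit.
Thus the exponent $2$ is optimal for all three.

\section{A bound for the quasi-exponent}

Let $\mC$ be a finite tensor category, not necessarily braided or
pivotal. Following \cite{E}, let ${\rm qexp}(\mC)$ be the least $n$ for
which $(\beta^2)^n$ is unipotent on the Drinfeld center of $\mC$.

\begin{corollary}
Let $D$ be the Frobenius-Perron dimension of $\mC$. Then
${\rm qexp}(\mC)$ divides $2D^4$. If $D$ is an integer, it divides
$8D^2$. In particular, the quasi-exponent \cite{EG2} of any finite
dimensional complex Hopf algebra $H$ divides $8\dim(H)^2$.
\end{corollary}

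\begin{proof}
The center has dimension $D^2$, and ${\rm qexp}(\mC)$ divides $2N$, where
$N$ is the number attached to the Casimir automorphism of the center. So
the first two assertions follow from Theorem \ref{main}. By
\cite[Proposition 6.1]{E}, the quasi-exponent of $H$ is that of its
category of representations.
\end{proof}

{\bf Remark.} The exponent in $8D^2$ is optimal for tensor categories.
Indeed, for an odd prime $p$, the category of $\ZZ/p$-graded vector
spaces with a nontrivial associator has $D=p$ and quasi-exponent $p^2$.
For semisimple Hopf algebras, Kashina's conjecture (see \cite{EG1})
predicts that the exponent divides $\dim(H)$. Our argument makes no use
of a fiber functor, and does not prove this conjecture.

\end{document}
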